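# Heat capacity of nuclear spins in the presence of unfrozen magnetic impurities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $T^{-1}$ law for the heat capacity of nuclear spins near magnetic impurities has so far been derived for independent nuclei around a single fixed classical moment. It is proved here to be asymptotically exact for a finite density of quantum impurity spins, with all dipolar interactions retained and even in zero field. The coefficient contains the saturation moment of the impurity, which is locked by the nuclei that it polarizes. The proof determines the entropy, and hence the heat capacity averaged over any fixed interval of $\ln T$. For moments frozen in random directions a closed expression is obtained which holds at all values of $c\,\mu_{imp}/\mu_n$, where $c$ is the impurity concentration.

---

Nuclear spins in solids can be cooled into the nanokelvin range [1]. At ultralow temperatures their thermodynamics is sensitive to traces of magnetic impurities. In platinum, for example, iron at the ppm level enhances the nuclear heat capacity [2].

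Dyugaev, Ovchinnikov and Fulde [3] showed that the dipolar field of an impurity gives a contribution proportional to $T^{-1}$. With Kladko they added the RKKY coupling for nuclear spin $1/2$ [4]. Both calculations treat one impurity at a time, neglect the interaction between nuclei, and replace the impurity spin by a fixed vector.

Our purpose is to remove these three assumptions, and we begin with a qualitative argument. Let $a$ be the lattice constant, and put $k_B=1$ and

$$\Theta=\mu_{imp}\mu_n/a^3,\qquad \lambda=\mu_{imp}/\mu_n,\qquad L=\ln(\Theta/T).$$

An impurity saturates about $\Theta/T$ nuclei and lowers the entropy by that amount. These nuclei act back on it. Every doubling of the distance contributes equally to the binding energy, which is therefore of order $\Theta L$. This exceeds $T$, and also the energy $\Theta$ of the quantum fluctuations of the nearest nuclei. The impurity should thus acquire its full moment without any applied field. Its direction does not affect the entropy of the cloud. Locking of this kind is known for contact hyperfine coupling in semiconductors as the nuclear spin polaron [5].

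For the quantitative theory we take a cube of $N$ sites of a simple cubic lattice, with $a=1$. Each site carries a nuclear spin $\mathbf I_i$ of magnitude $S$. Independently, with probability $c$, it also carries an impurity spin of magnitude $J$. We write $\mathbf j_\alpha=\mathbf J_\alpha/J$, so that $\mu_{imp}$ is the saturation moment. With $\mathbf h_0=\mu_n\mathbf H_0$, $D(\mathbf r)=(3\hat{\mathbf r}\hat{\mathbf r}-1)/r^3$ and $D(0)=0$, the Hamiltonian is

$$\mathcal H=\mathcal H_{imp}-\Theta\sum_{i,\alpha}\mathbf I_i\cdot D(\mathbf r_i-\mathbf r_\alpha)\mathbf j_\alpha-\mathbf h_0\cdot\sum_i\mathbf I_i+\frac12\sum_{i\ne i'}\mathbf I_i\cdot V_{ii'}\mathbf I_{i'},\tag{1}$$

$$\mathcal H_{imp}=-\lambda\mathbf h_0\cdot\sum_\alpha\mathbf j_\alpha-\frac{\lambda\Theta}{2}\sum_{\alpha\neq\alpha'}\mathbf j_\alpha\cdot D(\mathbf r_\alpha-\mathbf r_{\alpha'})\mathbf j_{\alpha'}.\tag{2}$$

Here $V$ is any real symmetric matrix with vanishing diagonal blocks and norm at most $T_{cn}$. For dipolar coupling $T_{cn}\sim\Theta/\lambda$, as Eq. (7) below shows. Short-range nuclear exchange is allowed as well.

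Let tr be the trace normalized to $\mathrm{tr}\,1=1$, and define

$$F=-T\ln\mathrm{tr}\,e^{-\mathcal H/T},\qquad \Delta=\frac1N\frac{\partial F}{\partial T}.\tag{3}$$

Then $\Delta$ is the entropy per site that is missing from its value at $T=\infty$. It is nonnegative and nonincreasing, and the heat capacity per site is $C=-T\,\partial\Delta/\partial T$.

A bar denotes the average over impurities. We let $N\to\infty$ first, and all statements hold for both the upper and the lower limit. Constants in $O(\cdot)$ and $\lesssim$ depend only on $S$ and $J$.

The main result concerns any limit in which

$$\frac T\Theta\to0,\qquad \frac{c\Theta}{T}\to0,\qquad \frac{T_{cn}^2+h_0^2}{c\Theta T}\to0,\qquad \frac{\lambda c\Theta}{\Theta L+\lambda h_0}\to0 .\tag{4}$$

In such a limit

$$\bar\Delta=A\,\frac{c\Theta}{T}\,[1+o(1)],\qquad A=\frac{4\pi}{3}\kappa S,\qquad \kappa=1+\frac{\ln(2+\sqrt3)}{2\sqrt3}.\tag{5}$$

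Consequently, for every fixed $\gamma>1$,

$$\int_T^{\gamma T}\bar C(t)\frac{dt}{t}=[1+o(1)]\int_T^{\gamma T}\frac{Ac\Theta}{t}\,\frac{dt}{t}.\tag{6}$$

This is the law of Ref. [3], with the same coefficient, now for the total heat capacity of the system (1). Moreover, if $\mathcal H_{imp}$ is an *arbitrary* Hamiltonian of the impurity spins, the first three conditions alone imply Eq. (5) as an upper bound.

The last condition in (4) admits any bounded $\lambda c$ at $H_0=0$. It admits any $\lambda c$ at all when $h_0\gg c\Theta$. An example satisfying all four conditions is $H_0=0$, $c=1/\lambda$, $T=\Theta/\sqrt\lambda$ with $\lambda\to\infty$.

The derivation needs a bound on dipolar sums, which do not converge absolutely. Divide space into cubes $Q$ of side $s\geq1$. For vectors $\mathbf u_x,\mathbf v_x$ on the sites put $u_Q=\sum_{x\in Q}|\mathbf u_x|$, and similarly $v_Q$. Then

$$\Big|\sum_{|x-y|\ge s}\mathbf u_x\cdot D(x-y)\mathbf v_y\Big|\lesssim s^{-3}\Big(\sum_Qu_Q^2\Big)^{1/2}\Big(\sum_Qv_Q^2\Big)^{1/2}.\tag{7}$$

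To see this, spread each dipole uniformly over a ball of diameter $s$, following Onsager [6]. Pairs with $|x-y|\ge s$ keep their interaction. In Fourier space the dipolar kernel is $-4\pi\hat{\mathbf k}\hat{\mathbf k}$. The total interaction is therefore at most $4\pi$ times the product of the $L^2$ norms of the two densities, which has the form (7). The pairs with $|x-y|<s$ must be subtracted. Each contributes $O(s^{-3}|\mathbf u_x||\mathbf v_y|)$ and lies in equal or adjacent cubes, so their sum obeys the same bound.

Next we identify the terms of $\mathcal H$ that have little effect on the entropy. With $q=2S+1$, a free nuclear spin in a field $xT$ has logarithmic partition function and missing entropy

$$\phi(x)=\ln\frac{\sinh(qx/2)}{q\sinh(x/2)},\qquad \sigma(x)=x\phi'(x)-\phi(x).$$

For $x\ge0$ one has $\phi\le S^2x^2/2$, $0\le\phi'\le S$, $0\le Sx-\phi\le\ln q$ and $\sigma\lesssim\min(1,x^2)$. We say that an operator $W$ has strength $w$ if

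$$\ln\mathrm{tr}\,e^{\beta W}\le Nw^2\beta^2\quad\text{for all real }\beta.\tag{8}$$

Since $\ln\mathrm{tr}\,e^{X}$ is convex in $X$, a sum of three such operators satisfies (8) with $w^2=3(w_1^2+w_2^2+w_3^2)$.

Suppose that $W=\sum_i\mathbf I_i\cdot\mathbf b_i$, where the $\mathbf b_i$ are linear in a different set of spins. Split $W$ into three parts containing the $x$, $y$ and $z$ components of those spins. Within one part the $\mathbf b_i$ can be diagonalized simultaneously, and the trace over the $\mathbf I_i$ gives $\exp\sum_i\phi(\beta|\mathbf b_i|)$. Hence

$$Nw^2\lesssim\max\sum_i|\mathbf b_i|^2,\tag{9}$$

where the maximum is over classical values of the other spins. We apply this to three terms.

(a) The nuclear Zeeman term has $w\lesssim h_0$.

(b) The interaction between nuclei is the mean of $2\sum_{i\in X,\,i'\notin X}\mathbf I_i\cdot V_{ii'}\mathbf I_{i'}$ over a random set $X$ which contains each site with probability $1/2$. This is the usual decoupling device [7]. Convexity and Eq. (9) give $w\lesssim T_{cn}$.

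(c) For the impurity–nucleus couplings at distances $r\ge\rho$, use Eq. (7) with $s=\rho$ and $\mathbf u_i=\mathbf b_i$. As $\sum_Q u_Q^2\lesssim\rho^3\sum_i|\mathbf u_i|^2$, we get $Nw^2\lesssim\Theta^2\rho^{-3}\sum_QN_Q^2$, where $N_Q$ counts the impurities in $Q$. For $c\rho^3\lesssim1$ the mean of $\sum_QN_Q^2$ is $O(cN)$.

Now let $\mathcal H=\tilde{\mathcal H}+W$. Convexity gives $F_{X+Y}(T_1+T_2)\ge F_X(T_1)+F_Y(T_2)$ for any two Hamiltonians. Applying this to $\tilde{\mathcal H}+W$ and to $\mathcal H-W$, we find for $0<\tau<T$

$$\tilde F(T-\tau)-Nw^2/\tau\le F(T)\le\tilde F(T+\tau)+Nw^2/\tau .$$

Fix a small $\delta>0$ and put $\tau=\delta^2T$. Concavity of $F$ gives $N\delta T\Delta(T)\ge F(T+\delta T)-F(T)$. Inserting the last bounds and using concavity of $\tilde F$, we obtain

$$\Delta(T)\ge(1-2\delta)\,\tilde\Delta\big((1+\delta)T\big)-\frac{2w^2}{\delta^3T^2}.\tag{10}$$

The same holds with $\Delta$ and $\tilde\Delta$ interchanged. No expansion in the impurity fields has been made.

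We take the limit (4) at fixed $\delta$, to which $o(1)$ refers from now on, and let $\delta\to0$ at the end. Four lengths are needed:

$$\xi=\lceil L\rceil,\qquad R=L^2,\qquad \rho=(\delta^{-4}\Theta/T)^{1/3},\qquad d=(\delta^6/c)^{1/3}.\tag{11}$$

They satisfy $\xi\ll R\ll\rho\ll d$. Let $W$ be the sum of the terms (a)–(c). Then

$$\frac{\overline{w^2}}{\delta^3T^2}\lesssim\frac{T_{cn}^2+h_0^2+c\Theta^2/\rho^3}{\delta^3T^2}=\frac{c\Theta}{T}\,[\delta+o(1)].\tag{12}$$

It therefore suffices to study $\tilde{\mathcal H}$, which consists of $\mathcal H_{imp}$ and the impurity–nucleus couplings at $r<\rho$. We do so at temperatures $t\in[T/2,2T]$.

Call an impurity isolated if no other lies within a distance $d$ and the surface is farther than $\rho$. Let $N_1$ impurities be isolated and $N_2$ not, so that $\bar N_2\lesssim\delta^6cN$. The nuclei at $R\le r<\rho$ from an isolated impurity form its *shell*. In $\tilde{\mathcal H}$ they are coupled to no other spin.

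All impurities, together with all remaining coupled nuclei, form the *core*. The core will be treated exactly. We denote its Hamiltonian by $\mathcal H_c$ and its number of states by $\mathcal N$. Since $\ln\mathcal N\lesssim N_1R^3+N_2\rho^3$,

$$t\,\overline{\ln\mathcal N}\lesssim cN\Theta\,[\delta^2+o(1)].\tag{13}$$

For a state $\omega$ of the core put $\mathbf m_\alpha=\langle\mathbf j_\alpha\rangle_\omega$, so that $|\mathbf m_\alpha|\le1$. Sums over $\alpha$ now run over the isolated impurities. Define

$$G(t)=\min_\omega\Big[\langle\mathcal H_c\rangle_\omega+\sum_\alpha\Phi_t(\mathbf m_\alpha)\Big],\qquad \Phi_t(\mathbf m)=-t\sum_{R\le r<\rho}\phi\Big(\frac{\Theta|D(\mathbf r)\mathbf m|}{t}\Big).\tag{14}$$

We claim that

$$G(t)-o(1)\,N_1\Theta\le\tilde F(t)\le G(t)+t\ln\mathcal N.\tag{15}$$

The upper bound is the Gibbs variational principle. The trial state is the product of $\omega$ and the thermal states of the shell nuclei in the fields $\Theta D\mathbf m_\alpha$.

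For the lower bound, cut each shell into cells by a cubic grid of spacing $\xi$. In cell $p$, which contains $n_p$ nuclei, replace $D(\mathbf r)$ by its value $D_p$ at one site $\mathbf r_p$. Since $|\nabla D|\lesssim r^{-4}$, this changes $\tilde F$ and $G$ by $O(\Theta\xi/R)$ per shell. The cell now enters only through its total spin $\mathbf M_p$. The magnitude $l_p$ of this spin is conserved, and occurs with some multiplicity $\nu_p(l_p)$.

In terms of coherent states a spin of magnitude $l$ is

$$\mathbf M=(2l+1)\int\frac{d\Omega}{4\pi}\,(l+1)\boldsymbol\Omega\,|\Omega\rangle\langle\Omega|.\tag{16}$$

By the Berezin–Lieb inequality [8], the partition function can only increase if $\mathbf M$ is replaced by $(l+1)\boldsymbol\Omega$ and its trace by $(2l+1)\int d\Omega/4\pi$. This remains true with the core operators present. It is Jensen's inequality $\mathrm{Tr}\,e^{U^\dagger YU}\le\mathrm{Tr}\,U^\dagger e^YU$ for the isometry $U$ defined by the coherent states.

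For fixed $l_p$ and $\boldsymbol\Omega_p$, let $\omega$ be a ground state of the resulting core Hamiltonian. The normalized trace over the core is then at most

$$\exp\Big[-\langle\mathcal H_c\rangle_\omega/t+\sum_p(l_p+1)x_p\Big],\qquad x_p=\Theta|D_p\mathbf m_{\alpha(p)}|/t\le\frac{2\Theta}{t\,r_p^3}.$$

Every multiplet contains a state with $M^z=l$, so $\nu_p(l)\,q^{-n_p}e^{lx}\le e^{n_p\phi(x)}$. Also $\sum_l(2l+1)\le(qn_p)^2$. Therefore, after the replacement of $D$ by $D_p$,

$$e^{-\tilde F/t}\le e^{-G/t}\prod_p(qn_p)^2\exp\frac{2\Theta}{t\,r_p^3}.$$

A shell has $O(\rho^3/\xi^3)$ cells, and for these $\sum_pr_p^{-3}\lesssim\xi^{-3}\ln\rho$. The total error per shell is thus of order

$$\Theta\,\big[\xi/R+\xi^{-3}\ln\rho+\delta^{-4}\xi^{-3}\ln\xi\big]=o(1)\,\Theta,$$

which proves Eq. (15).

Two properties of $\Phi_t$ are required. Since $|D(\mathbf r)\mathbf m|=|\mathbf m|(1+3\cos^2\theta)^{1/2}/r^3$, and the angular mean of the square root is $\kappa$,

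$$\int d^3r\,f\big(|D(\mathbf r)\mathbf m|\big)=\frac{4\pi}3\kappa|\mathbf m|\int_0^\infty f(x)\frac{dx}{x^2}.\tag{17}$$

For $f=\sigma$ the last integral equals $S$, because $\sigma/x^2=(\phi/x)'$.

The derivative $\partial_t\Phi_t$ is the sum of $\sigma$ over the shell. In the variable $\mathbf r\,(t/\Theta)^{1/3}$ this is a Riemann sum of vanishing mesh over a bounded region. The summand is bounded, and away from the origin it is equicontinuous for $|\mathbf m|\le1$. The omitted regions $r<R$ and $r\ge\rho$ contribute $O(R^3)$ and $O(\Theta^2/t^2\rho^3)$. Hence, uniformly in $\mathbf m$,

$$t\,\partial_t\Phi_t(\mathbf m)=\Theta\,[A|\mathbf m|+O(\delta^4)+o(1)].\tag{18}$$

On the other hand, replacing $\phi(x)$ by $Sx$ changes $\Phi_t$ by $O(t\rho^3)=O(\delta^{-4}\Theta)$. The sum of $|D\mathbf m|$ over the shell is $4\pi\kappa|\mathbf m|\ln(\rho/R)+O(1)$. For large $L$ this gives

$$\Phi_t(\mathbf m)=-A\Theta L\,|\mathbf m|+O(\Theta\ln L).\tag{19}$$

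We can now show that the impurities lock. Let $\omega$ be a minimizer in Eq. (14). Construct a competing state by keeping the reduced state of all other core spins and polarizing the isolated impurities fully along $\mathbf H_0$, or along any axis if $H_0=0$. The Zeeman energy falls by at least $\lambda h_0\sum_\alpha(1-|\mathbf m_\alpha|)$. The change of the shell terms is given by Eq. (19). The coupling of an isolated impurity to the nuclei at $r<R$ has norm $O(\Theta\ln L)$.

There remain the dipolar couplings between impurities of which at least one is isolated. These all act over distances greater than $d$. By Eq. (16) their operator norm is at most the largest modulus that they attain for classical vectors of length $(J+1)/J\le3$. By Eq. (7) with $s=d$ this is $O(\lambda\Theta d^{-3}\sum_QN_Q^2)$, and its mean is $O(\delta^{-6}\lambda c\Theta\,cN)$.

The competing state cannot lie below the minimum, so

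$$\frac1{cN}\,\overline{\sum_\alpha(1-|\mathbf m_\alpha|)}\lesssim\frac{\Theta\ln L+\delta^{-6}\lambda c\Theta}{\Theta L+\lambda h_0}=o(1).\tag{20}$$

This is the only place where Eq. (2) and the last condition in (4) are used.

Finally, take $t'=(1+\delta)t$ and use the minimizer at each temperature as a trial state at the other:

$$\sum_\alpha(\Phi_{t'}-\Phi_t)\big(\mathbf m_\alpha(t')\big)\le G(t')-G(t)\le\sum_\alpha(\Phi_{t'}-\Phi_t)\big(\mathbf m_\alpha(t)\big).$$

The unknown core energy has dropped out. Equations (13), (15), (18) and (20) then yield

$$\overline{\tilde F(t')-\tilde F(t)}=cN\Theta\,[A\ln(1+\delta)+O(\delta^2)+o(1)].\tag{21}$$

By concavity the left side, divided by $N\delta t$, lies between the means of $\tilde\Delta(t')$ and $\tilde\Delta(t)$. The mean of $\tilde\Delta$ near $T$ is therefore $(Ac\Theta/T)[1+O(\delta)+o(1)]$. Equations (10) and (12) transfer this to $\bar\Delta$, and $\delta\to0$ gives Eq. (5). For arbitrary $\mathcal H_{imp}$ we use $|\mathbf m_\alpha|\le1$ instead of Eq. (20), and the upper bound follows.

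Equation (5) also holds for the damped RKKY interaction considered in Ref. [4]. Add impurity–nucleus and impurity–impurity exchange bounded by fixed multiples of $\Theta r^{-3}e^{-r/r_0}$ and $\lambda\Theta r^{-3}e^{-r/r_0}$, with $r_0$ fixed. The part of the first at $r\ge R$ has norm $o(1)\Theta$ per impurity and is an additional error in Eq. (15). The rest of it belongs to $\mathcal H_c$ and has norm $O(\Theta)$ per impurity. The second obeys Eq. (7) directly, so Eq. (20) is unchanged.

We turn to temperatures $T\lesssim c\Theta$, where the clouds overlap. Here we adopt the glassy model of Refs. [3,4], in which the $\mathbf j_\alpha$ are fixed unit vectors with independent isotropic directions. Only $c\le1/2$ and $T\le\Theta$ are assumed. The Lorentzian form of the field distribution at low concentration is known [9], as is the method of averaging a Schottky curve over random fields [10]. We need the distribution with an error bound.

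The impurity field at a site has the characteristic function

$$\chi(\mathbf k)=\prod_{\mathbf r\ne0}[1-c\,g(\mathbf r)],\qquad g=1-\frac{\sin y}{y},\qquad y=\Theta|D(\mathbf r)\mathbf k|.$$

Equation (17) and $\int_0^\infty(y-\sin y)y^{-3}dy=\pi/4$ give

$$c\int d^3r\,g=\Gamma k,\qquad \Gamma=\frac{\pi^2}{3}\kappa\,c\Theta\approx4.54\,c\Theta.\tag{22}$$

Because $|\nabla g|\lesssim\min(1,y^2)/r$, the lattice sum $\Sigma=\sum_{\mathbf r} g$ differs from the integral by $O(1+(\Theta k)^{2/3})$. In particular $c\Sigma\ge\Gamma k/2-O(c)$. Replacing the factors $1-cg$ by $e^{-cg}$ one at a time changes $\chi$ by $O(c^2\Sigma e^{-c\Sigma})$ in total. Thus

$$|\chi(\mathbf k)-e^{-\Gamma k}|\lesssim\big[c+c(\Theta k)^{2/3}+c^2\Theta k\big]e^{-\Gamma k/2}.\tag{23}$$

First let $V=0$. A nucleus in a field $\mathbf h$ has heat capacity $E(h/T)-E(qh/T)$, where $E(x)=(x/2)^2/\sinh^2(x/2)$. This function and $\ln q-\sigma(h/T)$ are smooth in $\mathbf h$ and decay exponentially together with their derivatives. Their Fourier transforms are therefore $O(T^3(1+Tk)^{-6})$. By Eq. (23), replacing $\chi$ by $e^{-\Gamma k}$ changes $\bar C$ and $\bar\Delta$ by $O(\varepsilon)$, where

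$$\varepsilon=\begin{cases}(\Gamma/T)\,(T/\Theta)^{1/3},&T\ge\Gamma,\\ c^{1/3}\,(T/\Gamma)^3,&T\le\Gamma.\end{cases}\tag{24}$$

After this replacement the total field has the density $\pi^{-2}\Gamma\,(\Gamma^2+|\mathbf h-\mathbf h_0|^2)^{-2}$. Integration over angles gives the density of its modulus,

$$P(h)=\frac{4\Gamma h^2}{\pi|h^2+\zeta^2|^2}=\frac{2}{\pi h_0}\,\mathrm{Im}\,\frac{\zeta^2}{h^2+\zeta^2},\qquad\zeta=\Gamma+ih_0.$$

The remaining integral follows from Binet's formula for the digamma function [11],

$$\psi(z)=\ln z-\frac1{2z}-2\int_0^\infty\frac{y\,dy}{(y^2+z^2)(e^{2\pi y}-1)},\qquad \mathrm{Re}\,z>0.$$

Scale $y$ by $z$ for real $z$, differentiate, and continue analytically. This gives

$$\int_0^\infty\frac{E(2\pi y)}{y^2+z^2}\,dy=\pi\Big[z\psi'(1+z)-1+\frac1{2z}\Big].$$

Applying it to both terms of the heat capacity, we obtain $\bar C=C_*+O(\varepsilon)$ with

$$C_*=\frac{4S\Gamma}{\pi T}+\frac{2}{\mathrm{Im}\,z}\,\mathrm{Im}\Big\{z^3\big[\psi'(1+z)-q^2\psi'(1+qz)\big]\Big\},\qquad z=\frac{\Gamma+ih_0}{2\pi T}.\tag{25}$$

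At $h_0=0$ the limit is understood.

The first term is exactly $Ac\Theta/T$. For $|z|\ll1$,

$$C_*=\frac{4S\Gamma}{\pi T}+\frac{S(S+1)}3\,\frac{h_0^2-3\Gamma^2}{T^2}+O(|z|^3).\tag{26}$$

The overlap of the clouds thus reduces the heat capacity, and the $T^{-1}$ law ends at $T\sim\Gamma$. For $T\to0$ we use $P(h)\simeq4\Gamma h^2/\pi|\zeta|^4$ and $\int_0^\infty x^2E\,dx=4\pi^4/15$, and find

$$C_*\simeq\frac{16\pi^3}{15}\Big(1-\frac1{q^3}\Big)\frac{\Gamma\,T^3}{(\Gamma^2+h_0^2)^2}.\tag{27}$$

For $h_0\gg\Gamma$ this reproduces the strong-field result of Ref. [3] for glassy moments. The $T^3$ law persists down to zero field, where its coefficient varies as $c^{-3}$ instead of $c$. According to Eq. (25), data for different concentrations should fall on one surface when plotted against $T/c$ and $H_0/c$.

The interaction between nuclei is restored by Eq. (10) with $w\lesssim T_{cn}$. Let $\Delta_*=\int_T^\infty C_*\,dt/t$. Since $x\sigma'(x)\lesssim\sigma(x)$, a relative change $\delta$ of $T$ changes $\Delta_*$ by $O(\delta\Delta_*)$. Choosing $\delta^4=T_{cn}^2/(T^2\Delta_*)$, we get

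$$|\bar\Delta-\Delta_*|\lesssim\varepsilon+\Delta_*^{3/4}\,(T_{cn}/T)^{1/2}\qquad\text{for }T_{cn}^2\ll T^2\Delta_* .\tag{28}$$

No restriction on $\lambda c$ is involved. For interacting nuclei Eq. (27) is established, in the averaged sense of Eq. (6), where it exceeds this error.

Some limitations should be kept in mind in a comparison with experiment. Equation (6) does not exclude narrow anomalies that carry a negligible entropy. In zero field the bound (20) decreases only as $\ln L/L$, so it is not numerically small at $\lambda\sim10^3$. We have assumed a common temperature for all spins. Kondo screening, quadrupolar splittings and the undamped RKKY interaction are not included.

To conclude, the $T^{-1}$ law requires neither frozen impurities nor independent nuclei. In the range (4) the nuclei themselves hold each impurity at its saturation moment, and no interaction among the impurities can increase the leading entropy reduction. For glassy moments the crossover from $T^{-1}$ to $T^3$ is given in closed form by Eq. (25).

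**References**

[1] A. S. Oja and O. V. Lounasmaa, Rev. Mod. Phys. **69**, 1 (1997).

[2] W. Wendler, T. Herrmannsdörfer, S. Rehmann and F. Pobell, Europhys. Lett. **38**, 619 (1997).

[3] A. M. Dyugaev, Yu. N. Ovchinnikov and P. Fulde, arXiv:cond-mat/9709043.

[4] A. M. Dyugaev, Yu. N. Ovchinnikov, P. Fulde and K. Kladko, Europhys. Lett. **43**, 326 (1998); arXiv:cond-mat/9709151.

[5] I. A. Merkulov, Phys. Solid State **40**, 930 (1998); D. Scalbert, arXiv:1703.05987; I. Kleinjohann, A. Fischer *et al.*, arXiv:2202.02105.

[6] L. Onsager, J. Phys. Chem. **43**, 189 (1939); for dipolar spin systems see R. B. Griffiths, Phys. Rev. **176**, 655 (1968).

[7] M. Rudelson and R. Vershynin, Electron. Commun. Probab. **18**, no. 82 (2013).

[8] F. A. Berezin, Math. USSR Izv. **6**, 1117 (1972); E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973). For its use with collective spins coupled to a quantum system see K. Hepp and E. H. Lieb, Phys. Rev. A **8**, 2517 (1973).

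[9] R. E. Walstedt and L. R. Walker, Phys. Rev. B **9**, 4857 (1974); for parallel dipoles see J. H. Wesenberg and K. Mølmer, arXiv:quant-ph/0406178.

[10] W. Marshall, Phys. Rev. **118**, 1519 (1960); M. W. Klein and R. Brout, Phys. Rev. **132**, 2412 (1963).

[11] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed. (Cambridge University Press, 1927), Sec. 12.32.
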